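# A short proof that near-critical percolation has a loop-ensemble scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao recently proved that the cluster boundaries of near-critical site percolation on the triangular lattice converge in law as a loop ensemble. We give a short proof. Like Yao's, it starts from the convergence of crossing events due to Garban, Pete and Schramm. Beyond that it needs only the one-arm bound and Reimer's inequality. The main step is deterministic: outside an unlikely three-arm event, finitely many crossing events in rectangles determine every loop, as an oriented curve, up to a small error. As a by-product, the limiting loops are a measurable function of the quad-crossing limit, which Yao left open.

## 1. Introduction

Fix $\lambda\in\mathbb R$. Let $\alpha_4(\eta,1)$ be the critical alternating four-arm probability from a site to distance 1 on the triangular lattice of mesh $\eta$. Put $\theta_\eta=\eta^2/\alpha_4(\eta,1)$, which tends to $0$ with $\eta$. The configuration $\omega_\eta$ colours the hexagons of the dual lattice independently: blue with probability
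$$
p=1-\tfrac12e^{-\lambda\theta_\eta}\quad(\lambda\ge0),\qquad p=\tfrac12e^{-|\lambda|\theta_\eta}\quad(\lambda<0),
$$
and yellow otherwise. The *interfaces* between the two colours are oriented with blue on their right. Almost surely they are disjoint simple loops. Let $\Gamma_\eta$ be the set of these loops, together with the trivial loop at $\infty$.

The distance between two oriented loops on the Riemann sphere is their uniform spherical distance, minimised over orientation-preserving reparametrisations. Let $(\mathcal L,D_{\mathcal L})$ be the space of closed sets of loops with the induced Hausdorff metric [CN, Yao]. The ensembles below are all compact, and the compact ensembles form a complete separable subspace of $\mathcal L$.

We also regard $\omega_\eta$ as a point of the quad-crossing space $\mathscr H$ of Schramm and Smirnov [SS]. This is a compact metrisable space. For each quad $Q$ (a topological rectangle with two distinguished opposite sides), it carries the event $\boxminus_Q$ that $Q$ has a blue crossing. We write $\omega_\infty$ for the limit in law of $\omega_\eta$ in $\mathscr H$; see (A) below.

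**Theorem.** *For every $\lambda\in\mathbb R$, the ensemble $\Gamma_\eta$ converges in law in $(\mathcal L,D_{\mathcal L})$ as $\eta\to0$. More precisely, there is a Borel map $\Phi:\mathscr H\to\mathcal L$ such that*
$$(\omega_\eta,\Gamma_\eta)\longrightarrow(\omega_\infty,\Phi(\omega_\infty))\quad\text{in law.}$$

### Previous results

For $\lambda=0$, convergence of the loops is due to Camia and Newman [CN], building on Smirnov [Smi]. Holden and Sun [HS, Theorem 6.10] used conformal invariance to show that the critical loops are determined by the critical quad-crossing limit.

For $\lambda\ne0$, the problem was proposed by Camia, Fontes and Newman [CFN]. Subsequential limits exist by [AB], and the limiting interfaces are singular with respect to the critical ones [NW]. Garban, Pete and Schramm [GPS1, GPS2] proved convergence in $\mathscr H$. Convergence of the loops remained open until the work of Yao [Yao, Theorem 1.1], which is the only earlier proof we know of.

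Yao couples $\omega_\eta$ to a very subcritical configuration and rebuilds the loops from small clusters joined at pivotal sites. Besides the convergence in $\mathscr H$, this uses pivotal measures and their Poisson processes, near-critical stability, embeddings of the enhanced networks of [GPS3], the geometry of cluster chains, and six-arm and boundary three-arm estimates.

### What is new

The first assertion of the Theorem is Yao's theorem, and our contribution is a much simpler proof of it. We work at a single value of $\lambda$ and compare two discrete colourings directly. Of the additional tools just listed, we keep only a weak three-arm estimate, which we prove. No tightness theorem for curves is needed.

The second assertion is new for $\lambda\neq0$. It gives the measurability left open in [Yao, Section 1.5.5].

### Results used

From now on, distances and diameters in the plane refer to the sup norm, and $B(z,r)$ is the closed square with centre $z$ and radius $r$. A *chain* is a connected union of hexagons of one colour. An *$(r,R)$-arm at $z$* is a chain meeting both $B(z,r)$ and $\partial B(z,R)$. Let $\pi_\eta(r,R)$ be the supremum over $z$ of the probability that such an arm exists.

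**(A) Convergence of crossings.** As $\eta\to0$, $\omega_\eta$ converges in law in $\mathscr H$ to a limit $\omega_\infty$ [GPS2, Theorem 1.4]. For every quad $Q$, we have $\mathbf P[\omega_\infty\in\partial\boxminus_Q]=0$ ([SS, Lemma 5.1]; see also [GPS3, Lemma 2.3]). In particular, the joint law of finitely many crossing events converges.

**(B) Russo–Seymour–Welsh bounds.** The RSW estimates hold in the near-critical window ([Kes]; see [Nol, Sections 3 and 7]). Hence, for each $R>0$,
$$\lim_{r\to0}\,\limsup_{\eta\to0}\,\pi_\eta(r,R)=0.\tag{B1}$$
One of the two colours has density at most $1/2$, and an interface has both colours along it. So the critical RSW estimates give, for each $r>0$ and $z$,
$$\lim_{R\to\infty}\,\sup_{\eta\le1}\,\mathbf P[\text{an interface joins }B(z,r)\text{ to }\partial B(z,R)]=0.\tag{B2}$$

**(C) Reimer's inequality** [Rei]. If $E$ and $F$ depend on finitely many hexagons, the probability that they are witnessed by disjoint sets of hexagons is at most $\mathbf P[E]\,\mathbf P[F]$.

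Only (A) is deep, and Yao's proof uses it too. For $\lambda=0$, (A) is itself deduced from [CN], so we do not obtain a new proof of the Camia–Newman theorem.

## 2. Chords and regularity

We prove convergence along an arbitrary sequence $\eta_n\to0$. This suffices, since interleaving two sequences shows that the limit law does not depend on the sequence. Write $\omega_n,\Gamma_n,\pi_n$ for $\omega_{\eta_n},\Gamma_{\eta_n},\pi_{\eta_n}$. A *colouring* means a colouring of any one of these lattices in which all interfaces are loops.

Choose the origin of coordinates so that no vertex of any of these hexagonal lattices has a rational coordinate, and no edge contains a point of $\mathbb Q^2$. Almost every origin will do. Interfaces then meet rational horizontal and vertical lines only in transversal crossings.

Fix $\varepsilon\in\{1/2,1/4,\dots\}$ and a box $\Lambda=B(0,L)$ with $L\in\mathbb N$. The *grid lines* are the horizontal and vertical lines through points of $\varepsilon\mathbb Z^2$. A *grid rectangle* is a closed rectangle contained in $\Lambda$ with sides on grid lines. There are finitely many of these.

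A *chord* of a rectangle $V$ is an interface arc that has distinct endpoints on $\partial V$ and otherwise lies in the interior of $V$. It inherits the orientation of its interface. Distinct chords of a grid rectangle are disjoint.

A hexagon *borders* an interface arc if they share a segment of positive length. The hexagons bordering a chord form a blue chain on its right and a yellow chain on its left, and each chain contains the chord. We will repeatedly use the following observation.

> Within $V$, a hexagon lies on only one side of any chord of $V$.

Indeed, the interiors of the hexagon and of $V$ intersect in a convex set that meets no interface.

An *$R$-leg* in a grid rectangle $U$ is the part of a chord of $U$ between one of its endpoints $x$ and the first point at distance $R$ from $x$. We call $x$ its *foot*. It may be either the initial or the terminal point of the chord.

**Definition.** Let $r<R$. A colouring is *$(r,R)$-regular* if, for every $R$-leg $e$ in every grid rectangle, every $(r,R)$-arm at the foot of $e$ contains a hexagon bordering $e$.

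The next lemma is a weak form of the classical half-plane three-arm estimate. Its proof is a version of the usual counting argument for half-plane exponents; compare [Nol, Section 5].

**Lemma 1.** *For each $R>0$,*
$$\lim_{r\to0}\,\limsup_{n\to\infty}\,\mathbf P[\omega_n\text{ is not }(r,R)\text{-regular}]=0.$$

*Proof.* It suffices to treat one grid rectangle $U$. Let $N$ be the number of $R$-legs in $U$. We first show that $\mathbf E N$ stays bounded as $n\to\infty$.

By (B1), fix $r_0<R/4$ such that $\pi_n(r_0,R/2)\le1/2$ for large $n$. Let $w\in\partial U$, and suppose that $k\ge1$ legs have their feet in $B(w,r_0)$. Stopped on first hitting $\partial B(w,R/2)$, they are $k$ disjoint chords of the rectangle $U\cap B(w,R/2)$. They cut this rectangle into $k+1$ pieces, each adjacent to a whole side of some chord. The chains along these sides are $k+1$ arms from $B(w,r_0)$ to $\partial B(w,R/2)$, and no two share a hexagon. By (C), this has probability at most $2^{-k}$. Covering $\partial U$ by finitely many boxes $B(w,r_0)$ gives $\mathbf EN\le C(U,R)$ for large $n$.

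Now let $r<R/4$. Partition $\partial U$ into finitely many arcs $A$ of length at most $r$, and pick a point $z_A$ in each. Let $E_A$ be the event that some $R$-leg in $U$ has its foot in $A$. This event is witnessed by the hexagons bordering the leg. If regularity fails in $U$, then for some $A$, the event $E_A$ occurs disjointly from a $(2r,R/2)$-arm at $z_A$. By (C), the probability of this is at most
$$\pi_n(2r,R/2)\sum_A\mathbf P[E_A]\le\pi_n(2r,R/2)\,\mathbf EN.$$
The lemma follows from (B1). ∎

**Lemma 2.** *In an $(r,R)$-regular colouring, consider the chords of diameter greater than $2R$ in a grid rectangle $U$. Any two distinct endpoints of these chords are more than $r$ apart. This includes the two endpoints of a single chord.*

*Proof.* Suppose that $x\ne y$ are such endpoints within distance $r$. Neither chord is contained in $B(x,R)$. Follow the chords from $x$ and from $y$ until they first hit $\partial B(x,R)$. This gives two disjoint chords $e$ and $f$ of the rectangle $U\cap B(x,R)$, where $e$ is an $R$-leg with foot $x$. The chain bordering $f$ on the side away from $e$ is an $(r,R)$-arm at $x$. It contains no hexagon bordering $e$, which contradicts regularity. ∎

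## 3. Crossings determine the endpoints of chords

Sections 3 and 4 are deterministic. Fix two further scales $\rho,\delta\in\{1/2,1/4,\dots\}$ with
$$2\delta\le\rho,\qquad 4\rho<\varepsilon/3.$$
The points of $\delta\mathbb Z^2$ cut the grid lines into closed *$\delta$-segments*. Each endpoint of a chord of a grid rectangle lies in exactly one $\delta$-segment.

Call a colouring *regular* if it is both $(\delta,\rho)$-regular and $(4\rho,\varepsilon/3)$-regular. Call a chord *long* if its diameter exceeds $2\rho$. By Lemma 2, a regular colouring has the following properties in every grid rectangle $U$.

- **(R1)** Each $\delta$-segment of $\partial U$ contains at most one endpoint of a long chord of $U$.
- **(R2)** A chord of $U$ of diameter at least $\varepsilon$ has endpoints more than $4\rho$ apart.

Consider all triples $(U,I,J)$, where $U$ is a grid rectangle and $I,J$ are disjoint arcs of $\partial U$ made of $\delta$-segments. The *crossing data* of a colouring records, for each triple, whether a blue path joins $I$ to $J$ in $U$. This is a finite list of quad-crossing events.

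By our choice of origin, blue and yellow crossings may be taken to avoid the interfaces, and we always take them so. By duality, $I$ and $J$ are joined by a path of one colour exactly when the two complementary arcs are not joined by a path of the other colour. So the crossing data also determines the yellow crossings.

**Throughout Sections 3 and 4, $\omega$ and $\omega'$ are regular colourings with the same crossing data.** Their meshes may differ.

The next lemma rests on the familiar idea, used in [Smi], that crossing events tell where an interface hits the boundary.

**Lemma 3.** *Let $e$ be a chord of $\omega$ in a grid rectangle $U$, of diameter at least $\varepsilon$, running from the $\delta$-segment $I$ to the $\delta$-segment $J$. Then $\omega'$ has exactly one chord $e'$ in $U$ running from $I$ to $J$, and $e'$ is long.*

We call $e'$ the *twin* of $e$ in $U$.

*Proof.* We start with a fact valid for any colouring.

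> $(*)$ Let $A$ and $J$ be disjoint arcs of $\partial U$. Suppose that, in $U$, a yellow path joins $u\in A$ to $J$ and a blue path joins $v\in A$ to $J$. Then some chord has one endpoint in $A$ and the other in $J$. If $u$ precedes $v$ counterclockwise along $A$, the chord can be chosen to run from $A$ to $J$.

To see this, suppose that $u$ precedes $v$; the other case is symmetric. As we move counterclockwise along $\partial U$, the colour changes from yellow to blue at initial points of chords, and from blue to yellow at terminal points. So the subarc $(u,v)$ of $A$ contains one more initial point than terminal points. Some chord therefore starts in $(u,v)$ and ends outside it. It meets neither of the two paths, so it ends in $J$. This proves $(*)$.

Let $e$ run from $x\in I$ to $y\in J$. By (R2), $x$ and $y$ are more than $4\rho$ apart. Let $G$ be the arc of $\partial U$ that follows $I$ counterclockwise and ends at the first point of $\delta\mathbb Z^2$ outside $B(x,\rho)$. Then
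$$\operatorname{dist}(I\cup G,J)>4\rho-\rho-2\delta\ge2\rho.\tag{1}$$
Split $\partial U$ counterclockwise into the consecutive closed arcs $I,G,K,J,W$. The arcs $G$ and $K$ lie on the right of $e$, and $W$ lies on its left. Since $\partial U\cap B(x,\rho)$ is a single arc, $K$ does not meet $B(x,\rho)$.

The two sides of $e$ show that, in $\omega$, the segments $I$ and $J$ are joined by a path of each colour. We claim that $G$ is also joined to $J$ by a blue path. Otherwise, by duality, a yellow path joins $K$ to $W\cup I$. It starts on the right of $e$ and stays there, so it ends in $I$. The hexagons it meets form a yellow $(\delta,\rho)$-arm at $x$ on the right of $e$. But the yellow hexagons bordering $e$ are on its left. This contradicts $(\delta,\rho)$-regularity and proves the claim.

The same three crossings occur in $\omega'$. Applying $(*)$ with $A=I$, we get a chord of $\omega'$ with one endpoint in $I$ and one in $J$. Applying it with $A=I\cup G$, we get a chord of $\omega'$ that runs *from* $I\cup G$ *to* $J$. Both chords are long by (1), and both have an endpoint in $J$. By (R1) they coincide, so this chord runs from $I$ to $J$. Uniqueness also follows from (1) and (R1). ∎

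## 4. Crossings determine loops

We now cover a loop by overlapping chords of small squares. The overlaps will themselves be chords, and this forces the twins to fit together in the same way.

Rectangles with sides on grid lines are called *cells* if they have size $\varepsilon\times\varepsilon$, *dominoes* if they have size $\varepsilon\times2\varepsilon$ or $2\varepsilon\times\varepsilon$, and *blocks* if they have size $2\varepsilon\times2\varepsilon$.

A *passage* is a closed interface arc that meets two distinct parallel grid lines and is minimal for inclusion with this property. No passage contains another. We need two more facts.

- **(P1)** *The passages are exactly the chords of dominoes that join the two long sides.* By minimality, a passage joins two adjacent parallel grid lines, otherwise stays strictly between them, and meets at most one perpendicular grid line. So it is such a chord. Conversely, no proper closed subarc of such a chord meets two parallel grid lines.
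- **(P2)** *An interface arc, open or closed, contains no passage if and only if it lies in the interior of a block.* Both conditions say that the arc meets at most one vertical and at most one horizontal grid line.

**Proposition 4.** *Let $\ell$ be a loop of $\omega$ contained in $B(0,L-1)$, with diameter greater than $2\varepsilon$. Then $\omega'$ has a loop $\ell'$ such that, for suitable orientation-preserving parametrisations, $\ell$ and $\ell'$ stay within distance $2\varepsilon$.*

*Proof.* **Step 1: covering $\ell$.** Parametrise $\ell$ by $\mathbb R$ with period 1. By (P2), $\ell$ contains a passage. Let $m$ be the number of its passages. Since none contains another, we can list them in order as
$$g_k=\ell[s_k,t_k],\qquad k\in\mathbb Z,$$
where $s_k$ and $t_k$ are both strictly increasing and $(s_{k+m},t_{k+m})=(s_k+1,t_k+1)$.

The open arc $\ell(s_k,t_{k+1})$ contains no passage, so it lies in the interior of a block $V_k$. We have $V_k\subset\Lambda$ because $2\varepsilon\le1$. Since $\operatorname{diam}\ell>2\varepsilon$, we also have $t_{k+1}-s_k<1$, and in particular $m\ge2$.

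Neither $g_k$ nor $g_{k+1}$ lies in the interior of $V_k$, so $\ell(s_k)$ and $\ell(t_{k+1})$ lie on $\partial V_k$. Thus
$$h_k=\ell[s_k,t_{k+1}]$$
is a chord of $V_k$ that begins with $g_k$ and ends with $g_{k+1}$.

Let $U_k$ be the smallest grid rectangle containing $g_k$. It is the domino given by (P1) or one of its two cells. The passage $g_k$ is a chord of $U_k$, and
$$U_k\subset V_{k-1}\cap V_k.$$
All the arcs $g_k$ and $h_k$ have diameter at least $\varepsilon$. Let $g_k'$ be the twin of $g_k$ in $U_k$, and let $h_k'$ be the twin of $h_k$ in $V_k$. By (P1), each $g_k'$ is a passage of $\omega'$.

**Step 2: $h_k'$ begins with $g_k'$ and ends with $g_{k+1}'$.** Let $I$ be the $\delta$-segment containing $\ell(s_k)$. It lies in both $\partial U_k$ and $\partial V_k$. The arc $g_k'$ starts in $I$ and is a chord of $U_k\subset V_k$. It is therefore the initial part of a long chord of $V_k$ starting in $I$. The twin $h_k'$ is also a long chord of $V_k$ starting in $I$. By (R1), these two chords coincide. The same argument at the $\delta$-segment containing $\ell(t_{k+1})$ shows that $h_k'$ ends with $g_{k+1}'$.

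Consequently all the arcs $g_k'$ and $h_k'$ lie on one loop $\ell'$ of $\omega'$. It remains to check that they go around it exactly once.

**Step 3: $g_0',\dots,g_{m-1}'$ are distinct.** Suppose that $g_j'=g_k'$. Then $g_j$ and $g_k$ start in the same $\delta$-segment and end in the same $\delta$-segment. In particular they cross the same strip $S$ between two adjacent grid lines. Both are long chords of the grid rectangle $S\cap\Lambda$, so (R1) gives $g_j=g_k$.

**Step 4: matching the loops.** The next passage of $\ell'$ after $g_k'$ is $g_{k+1}'$. Indeed, a passage between them would start after $g_k'$ starts and end before $g_{k+1}'$ ends. By Step 2 it would lie in the interior of $V_k$, contrary to (P2).

Since $g_m'=g_0'$, Step 3 now shows that $g_0',\dots,g_{m-1}'$ are exactly the passages of $\ell'$, in cyclic order. Their initial points cut $\ell'$ into $m$ consecutive arcs, and the $k$-th arc lies in $h_k'\subset V_k$. The $k$-th arc $\ell[s_k,s_{k+1}]$ of $\ell$ also lies in $V_k$. Traverse corresponding arcs during the same time interval. Since $\operatorname{diam}V_k=2\varepsilon$, the two loops stay within distance $2\varepsilon$. ∎

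## 5. Proof of the Theorem

Let $\varepsilon=2^{-j}$ with $j\ge1$. Choose $M$ so that every point outside $B(0,M)$ is within spherical distance $\varepsilon$ of $\infty$. Call a colouring *good* if

1. every loop meeting $B(0,M)$ is contained in $B(0,L-1)$;
2. the colouring is regular;
3. every cell in $\Lambda$ contains a loop.

Choose $L>M+1$ by (B2), then $\rho$ by Lemma 1, and then $\delta$ by Lemma 1 again, so that for large $n$ conditions 1 and 2 hold for $\omega_n$ with probability at least $1-\varepsilon/2$. The probability of condition 3 tends to 1: since $p\to1/2$, independence shows that with high probability each cell in $\Lambda$ contains a blue hexagon with six yellow neighbours. Hence
$$\mathbf P[\omega_n\text{ is good}]\ge1-\varepsilon\qquad\text{for large }n.$$

*Two good colourings with the same crossing data have loop ensembles within $D_{\mathcal L}$-distance $9\varepsilon$.* To see this, take a loop $\ell$ of either colouring.

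- If $\ell$ misses $B(0,M)$, it is within spherical distance $\varepsilon$ of the trivial loop at $\infty$.
- If $\ell$ meets $B(0,M)$ and $\operatorname{diam}\ell\le2\varepsilon$, choose a cell that meets $\ell$. The other colouring has a loop in this cell, and that loop is within $3\varepsilon$ of $\ell$.
- Otherwise, Proposition 4 gives a loop of the other colouring within $2\varepsilon$ of $\ell$.

The claim follows because the spherical metric $2|dz|/(1+|z|^2)$ gives distances at most three times the sup-norm distance.

For each value of the crossing data attained by a good colouring, select one such colouring. Define $\Phi_j:\mathscr H\to\mathcal L$ by reading off the crossing data and returning the loop ensemble of the selected colouring. For the remaining values of the data, return the ensemble consisting of the trivial loop at $\infty$. Then $\Phi_j$ depends on finitely many crossing events and does not depend on $n$. By the claim,
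$$\limsup_{n\to\infty}\mathbf P\big[D_{\mathcal L}(\Gamma_n,\Phi_j(\omega_n))>9\cdot2^{-j}\big]\le2^{-j}.\tag{2}$$

The rest is a standard approximation argument. The distance between $\Phi_j$ and $\Phi_{j+1}$ is a function of finitely many crossing events. So (2), the triangle inequality and (A) give
$$\mathbf P\big[D_{\mathcal L}(\Phi_j(\omega_\infty),\Phi_{j+1}(\omega_\infty))>18\cdot2^{-j}\big]\le2\cdot2^{-j}.$$
By the Borel–Cantelli lemma and completeness, $\Phi_j(\omega_\infty)$ converges almost surely. Let $\Phi=\lim_j\Phi_j$ where this limit exists, and let $\Phi$ be constant elsewhere. This is a Borel map.

By (A), each $\Phi_j$ is almost surely continuous at $\omega_\infty$. We therefore have the convergences in law
$$(\omega_n,\Phi_j(\omega_n))\xrightarrow[n\to\infty]{}(\omega_\infty,\Phi_j(\omega_\infty))\xrightarrow[j\to\infty]{}(\omega_\infty,\Phi(\omega_\infty)).$$
Together with (2), they imply that $(\omega_n,\Gamma_n)$ converges in law to $(\omega_\infty,\Phi(\omega_\infty))$ [Bil, Theorem 3.2]. ∎

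**Remark.** The proof never uses the position or orientation of the lattices, so it also gives the Euclidean invariance and scale covariance in [Yao, Theorem 1.2]. Write the dependence on $\lambda$ as a superscript, let $\Gamma^\lambda_\infty$ be the limiting ensemble, and let $f(z)=az+b$ with $a\neq0$. By [GPS2, Section 10], $f(\omega^\lambda_\infty)$ has the law of $\omega_\infty^{\mu}$, where $\mu=|a|^{-3/4}\lambda$. Apply the proof to a sequence that alternates between $f(\omega_{\eta_n}^\lambda)$ and $\omega_{\eta_n}^{\mu}$. It follows that $f(\Gamma_\infty^\lambda)$ has the law of $\Gamma_\infty^{\mu}$.
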